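\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fm{\mathfrak{m}}
\newcommand\so{\mathfrak{so}}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cV{\mathcal{V}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Res{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
\title{Saturation for affine Lie algebras of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

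\begin{abstract}
We determine which irreducible modules occur in a tensor product of two integrable highest weight modules of the affine Lie algebra $D_n^{(1)}$. The tensor semigroup is saturated except for one explicit family of triples, and every integer $d\geq 2$ is a saturation factor. We also show that the least saturation factor of $B_n^{(1)}$ and $C_n^{(1)}$ is $2$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\fg$ be a symmetrizable Kac--Moody algebra with root lattice $Q$, and let $L(\lambda)$ be the irreducible module with dominant integral highest weight $\lambda$. A positive integer $d$ is a \emph{saturation factor} if, whenever $\lambda+\mu-\nu\in Q$ and $L(N\nu)\subseteq L(N\lambda)\otimes L(N\mu)$ for some $N\geq 1$, we have $L(d\nu)\subseteq L(d\lambda)\otimes L(d\mu)$. A.~Knutson and T.~Tao \cite{KT} proved that $d=1$ works in finite type $A$. M.~Kapovich and J.~Millson \cite{KM} conjectured the same for all finite simply laced types, and type $D$ was settled in the recent preprint \cite{OAI}.

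For affine algebras the tensor semigroup is not finitely generated. M.~Brown and S.~Kumar \cite{BrK} showed that every $d\geq2$ is a saturation factor for $A_1^{(1)}$, and conjectured a system of inequalities for the tensor cone. N.~Ressayre \cite{Res} proved their conjecture for all untwisted affine algebras and deduced explicit saturation factors. He obtains every $d\geq 2$ in type $A_n^{(1)}$. In type $D_n^{(1)}$ his argument gives the factor $4$ when \cite{OAI} is used as input. It does not say which lattice points of the cone are components.

We answer this question. Write $\Lambda_0,\dots,\Lambda_n$ for the fundamental weights and $\delta=\sum a_k\alpha_k$ for the null root. Choose $x_k$ in the Cartan subalgebra with $\alpha_j(x_k)=\delta_{jk}$. Call $D=(k,u_1,u_2,u_3)$ \emph{admissible} if the $u_i$ are minimal coset representatives for the $k$th maximal parabolic subgroup $P$, and the Schubert class of $u_3$ has coefficient one in the Belkale--Kumar product of the classes of $u_1$ and $u_2$ in $H^*(G/P)$ (see \cite{BK,BrK}). Put
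$$\Delta_D(\lambda,\mu,\nu)=(u_1^{-1}\lambda+u_2^{-1}\mu-u_3^{-1}\nu)(x_k).$$
In type $D_n^{(1)}$ we have $a_k=1$ for $k\in\{0,1,n-1,n\}$, and $a_k=2$ otherwise. Call $(\lambda,\mu,\nu)$ \emph{exceptional} if $\nu=\lambda+\mu-\delta$ and both $\lambda$ and $\mu$ lie in $\Z\Lambda_k+\Z\delta$ for one $k$ with $a_k=1$.

\begin{theorem}\label{main}
Let $\fg$ be of type $D_n^{(1)}$, $n\geq4$. Let $\lambda,\mu,\nu$ be dominant integral weights of positive level with $\lambda+\mu-\nu\in Q$. If the triple is not exceptional, the following are equivalent:
\begin{enumerate}
\item[(A)] $L(\nu)\subseteq L(\lambda)\otimes L(\mu)$.
\item[(B)] $L(N\nu)\subseteq L(N\lambda)\otimes L(N\mu)$ for some $N\geq 1$.
\item[(C)] $\Delta_D(\lambda,\mu,\nu)\geq 0$ for every admissible $D$.
\end{enumerate}
An exceptional triple satisfies (B) and (C), but not (A).
\end{theorem}

The equivalence of (B) and (C) is Ressayre's theorem. The new statement is (C)$\Rightarrow$(A). Modules of level zero are one-dimensional, so nothing is lost by leaving them out.

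\begin{corollary}\label{factors}
Every integer $d\geq2$ is a saturation factor for $D_n^{(1)}$. The least saturation factor of each of $B_n^{(1)}$, $C_n^{(1)}$ and $D_n^{(1)}$ is $2$.
\end{corollary}

Here is an outline of the proof. As in \cite{BrK,Res}, we add a multiple of $\delta$ to $\nu$ until an inequality becomes an equality, reduce to a Levi subalgebra, and come back down with the Virasoro algebra. In type $D$ the multiple can be a half-integer. The highest lattice point then has $\Delta_D=1$, so the reduction rule does not apply to it. The Levi subalgebra is $\so(V_1)\oplus\so(V_2)$, and the root lattice condition fails in both factors.

To treat this point we attach vector bundles on $\PP^1$ to general triples of flags in $V_1$ and $V_2$. The failure of the root lattice condition gives each bundle a distinguished section. The component we want exists if a certain $1$-form built from the two sections has a nonzero residue. If all its residues vanish, the transversality of tangent spaces behind the inequality $D$ makes its primitive a global section. We then pass to the smallest subspaces of $V_1$ and $V_2$ that support the primitive, and use semistability to reach a contradiction.

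The main outside inputs are Theorems \ref{ressayre} and \ref{finite} below. We do not treat the affine algebras of type $E$.

\subsection{Notation}
\begin{itemize}
\item The ground field is $\C$. Affine weights lie in $\bigoplus\Z\Lambda_k\oplus\Z\delta$.
\item The levels of $\lambda$ and $\mu$ are $l_1,l_2>0$, and $l_3=-l_1-l_2$.
\item Given $k$, let $\fg=\bigoplus\fg_r$ be the eigenspace decomposition for $x_k$. Put $\fl=[\fg_0,\fg_0]$, and let $G_0$ be the simply connected group of $\fl$. Irreducible $\fl$-modules are written $L_{\fl}(\cdot)$.
\item A triple of integral weights of a semisimple Lie algebra \emph{has an invariant} if the tensor product of the irreducible modules with these extremal weights has a nonzero invariant.
\item We fix distinct points $z_1,z_2,z_3\in\C\subset\PP^1$ and put $t_i=z-z_i$.
\end{itemize}

\section{Preliminaries on the tensor cone}
In this section $\fg$ is any untwisted affine Lie algebra.

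\subsection{Inequalities and Levi subalgebras}
\begin{theorem}[Ressayre \cite{Res}]\label{ressayre}
Let $\lambda,\mu,\nu$ be dominant integral weights of levels $l_1,l_2$ and $l_1+l_2$.
\begin{enumerate}
\item Conditions (B) and (C) are equivalent.
\item If $D$ is admissible and $\Delta_D(\lambda,\mu,\nu)=0$, the multiplicity of $L(\nu)$ in $L(\lambda)\otimes L(\mu)$ equals that of $L_{\fl}(u_3^{-1}\nu)$ in $L_{\fl}(u_1^{-1}\lambda)\otimes L_{\fl}(u_2^{-1}\mu)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{KT}, {\cite[Theorem 1.1]{OAI}}]\label{finite}
Consider a triple of integral weights of $\mathfrak{sl}_m$ or $\so_{2m}$, $m\geq2$, whose sum is in the root lattice. If a positive multiple of the triple has an invariant, then the triple has an invariant.
\end{theorem}

We use admissibility through the following statement on tangent spaces.

\begin{lemma}\label{transverse}
Let $D$ be admissible. Put $\fb_1=u_1^{-1}\fb$, $\fb_2=u_2^{-1}\fb$ and $\fb_3=u_3^{-1}\fb^-$, where $\fb,\fb^-$ are the standard opposite Borel subalgebras. For generic $(g_1,g_2,g_3)\in G_0^3$, the natural map
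$$\fg_1\longrightarrow\bigoplus_{i=1}^3\fg_1/g_i(\fg_1\cap\fb_i)$$
is an isomorphism.
\end{lemma}
\begin{proof}
This is Levi-movability \cite{BK,Res}. We recall the argument. Identify the tangent space of $G/P$ at the base point with $\fu^-=\bigoplus_{r<0}\fg_r$. The cup product coefficient is nonzero, so general translates of the three Schubert cells meet transversally. Hence
$$p_3(\fu^-\cap u_3^{-1}\fb)\longrightarrow\bigoplus_{i=1,2}\fu^-/p_i(\fu^-\cap u_i^{-1}\fb^-)$$
is an isomorphism of finite dimensional spaces for some $p_i\in P$. It respects the filtrations by degree. The numerical condition defining the Belkale--Kumar product says that source and target have the same total degree. So the associated graded map is an isomorphism too, which means that the $p_i$ can be taken in $G_0$. Now take the part of degree $-1$ and apply the Chevalley involution.
\end{proof}

\subsection{The Virasoro action}
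The argument for the next lemma is standard; compare \cite{KW,BrK,Res}, and \cite{JK} for the components $\lambda+\mu-\delta$.

\begin{lemma}\label{virasoro}
Suppose that $L(\nu)$ occurs in $L(\lambda)\otimes L(\mu)$, and that no $L(\nu+r\delta)$ with $r\geq1$ does.
\begin{enumerate}
\item $L(\nu-r\delta)$ occurs for all $r\geq 2$. It also occurs for $r=1$ if $\nu\neq\lambda+\mu$.
\item In type $D_n^{(1)}$, $L(\nu-\delta)$ occurs if and only if $(\lambda,\mu,\nu-\delta)$ is not exceptional.
\end{enumerate}
\end{lemma}
\begin{proof}
The coset Virasoro algebra \cite{GKO} acts unitarily on the tensor product and commutes with $[\fg,\fg]$. Its central charge $c$ is positive. A highest weight vector $y$ of weight $\nu$ is killed by $L_r$ for $r>0$, and $L_0$ acts on it by
$$\kappa(\nu)=\frac{(\lambda,\lambda+2\rho)}{2(l_1+h^\vee)}+\frac{(\mu,\mu+2\rho)}{2(l_2+h^\vee)}-\frac{(\nu,\nu+2\rho)}{2(l_1+l_2+h^\vee)}\geq0.$$
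Therefore $\|L_{-r}y\|^2=\bigl(2r\kappa(\nu)+c(r^3-r)/12\bigr)\|y\|^2$. If $\nu\neq\lambda+\mu$, then $(\lambda+\mu-\nu,\lambda+\mu+\nu+2\rho)>0$, so $\kappa(\nu)>\kappa(\lambda+\mu)\geq0$. This proves (1).

For (2) we may take $\nu=\lambda+\mu$. Let $\xi_1,\xi_2$ be the finite parts of $\lambda/l_1$ and $\mu/l_2$. They lie in the fundamental alcove, on which the function
$$\varphi(\xi)=\sum_{\alpha>0}(\alpha,\xi)\bigl(1-(\alpha,\xi)\bigr)=2(\bar\rho,\xi)-h^\vee|\xi|^2$$
is nonnegative. The sum here is over the positive roots of $\so_{2n}$. Expanding the formula for $\kappa$ gives
$$2\kappa(\lambda+\mu)=\frac{l_1l_2}{l_1+l_2+h^\vee}\left(|\xi_1-\xi_2|^2+\frac{\varphi(\xi_1)}{l_1+h^\vee}+\frac{\varphi(\xi_2)}{l_2+h^\vee}\right).$$
This vanishes only when $\xi_1=\xi_2$ is a special vertex, which is the exceptional case. In that case a diagram automorphism reduces us to $\lambda=l_1\Lambda_0$ and $\mu=l_2\Lambda_0$. The depth one part of the tensor product is then a sum of two adjoint representations of $\so_{2n}$. It has no invariant, so $L(\lambda+\mu-\delta)$ does not occur.
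\end{proof}

\section{Filtered spaces and spinors}
\subsection{Filtered spaces}
A \emph{filtered space} is a finite dimensional vector space $V$ with three finite decreasing filtrations $V_i^r$, $i=1,2,3$. The $i$th is indexed by $r\in\eta_i+\Z$, where $\eta_i\in\{0,\frac12\}$ and $\sum\eta_i\in\Z$. Its degree is the integer
$$\deg V=\sum_{i,r}r\dim (V_i^r/V_i^{r+1}).$$
Subspaces, quotients and duals carry the induced filtrations. For subspaces $Z,Z'$ we have
\begin{equation}\label{supermod}
\deg(Z+Z')+\deg(Z\cap Z')\geq\deg Z+\deg Z'.
\end{equation}
We call $V$ \emph{semistable} if $\deg V=0$ and every subspace has degree $\leq0$. Duals and direct sums of semistable spaces are semistable.

Define a vector bundle $E(V)$ on $\PP^1$ as follows. Its rational sections are the products $f$ of $\prod t_i^{\eta_i}$ with rational $V$-valued functions. Away from the $z_i$, a section is regular if it is holomorphic. It is regular at $z_i$ if its expansion lies in
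$$\cL_i=\Bigl\{\sum_r f_r\,t_i^{-r}\ \Big|\ f_r\in V_i^r\Bigr\}\subset\cV_i=V\otimes t_i^{\eta_i}\C((t_i)).$$
Then $\deg E(V)=\deg V$ and $E(V^*)=E(V)^*$, and subspaces of $V$ give subbundles of $E(V)$. Let $H(V)$ be the space of global sections of $E(V)$ that vanish at $\infty$. By Riemann--Roch and Serre duality,
\begin{equation}\label{RR}
\dim H(V)-\dim H(V^*)=\deg V.
\end{equation}

\subsection{Orthogonal filtered spaces}
Let $V$ have a nondegenerate symmetric form $\langle\,,\rangle$ and dimension $2m$. Its weights are $\pm\varepsilon_1,\dots,\pm\varepsilon_m$. An integral weight $\lambda$ of $\so(V)$ defines a filtration whose $r$th term is the sum of the weight spaces with $(\lambda,\varepsilon)\geq r$. Given integral weights $\lambda_1,\lambda_2,\lambda_3$ with sum in $\Z^m$, translate their filtrations by elements $g_1,g_2,g_3\in\Spin(V)$. We call the result an \emph{orthogonal filtered space of type} $(\lambda_1,\lambda_2,\lambda_3)$.

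Such a space is isomorphic to its dual. Hence $\deg Z^\perp=\deg Z$ for each subspace $Z$, and \eqref{supermod} gives
\begin{equation}\label{radical}
\deg(Z\cap Z^\perp)\geq\deg Z.
\end{equation}
So semistability can be tested on isotropic subspaces. By the Hilbert--Mumford criterion, if a semistable orthogonal filtered space of a given type exists, then a positive multiple of the type has an invariant. The same holds for $\mathfrak{sl}_m$ and ordinary filtered spaces.

\subsection{Spin modules}\label{spin}
We recall the spinor construction of level one modules \cite{Fr,KP}. Give $\cV_i$ the symmetric form $\Res_{z_i}\langle f,f'\rangle\,dz$. Let $\cL_i$ be the lattice of the untranslated filtration of $\lambda_i$. It is maximal isotropic. Let $F_i$ be the irreducible module over the Clifford algebra of $\cV_i$ generated by a vector $v_i$ with $\cL_iv_i=0$.

The loop algebra of $\so(V)$ acts on $F_i$ by normally ordered quadratic operators, with cocycle $\frac12\Res\operatorname{tr}(dx\cdot y)$. Root vectors of $\so(V)$, multiplied by Laurent series, act locally nilpotently. The vector $v_i$ has weight $\lambda_i$. For $g_i\in\Spin(V)$, the vector $g_iv_i$ is killed by $g_i\cL_i$. If $e_\alpha$ is a root vector and $f$ is a Laurent series, then
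\begin{equation}\label{kills}
(e_\alpha f)\,v_i=0\qquad\text{whenever }\ (\lambda_i,\alpha)+\operatorname{ord}_{z_i}f\geq0 .
\end{equation}
Indeed $e_\alpha f$ then preserves $\cL_i$, hence the line $\C v_i$, and it has nonzero weight. In particular $v_i$ generates the irreducible $\so(V)$-module of extremal weight $\lambda_i$.

Put $\cV=\bigoplus\cV_i$ and $F=F_1\otimes F_2\otimes F_3$. Let $\cA\subset\cV$ consist of the expansions of the rational sections of $E(V)$ that are regular outside the $z_i$ and vanish at $\infty$. It does not depend on the $g_i$, and it is isotropic by the residue theorem.

We also apply these constructions to an orthogonal sum $V=V_1\oplus V_2$ in which the summands may have different $\eta_i$. The spaces $\cV_i$, $\cL_i$, $\cA$ and $H(V)$ are then direct sums. The loop algebra is twisted accordingly: the coefficients of $V_1\otimes V_2\subset\so(V)$ have half-integral exponents at $z_i$ when the two values of $\eta_i$ differ.

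\begin{lemma}\label{theta}
Up to a scalar, there is a unique nonzero linear form $\Theta$ on $F$ that vanishes on $\cA F$. Filter $V$ using $g_1,g_2,g_3$, and put $v=g_1v_1\otimes g_2v_2\otimes g_3v_3$.
\begin{enumerate}
\item $\Theta(v)\neq0$ if and only if $H(V)=0$.
\item Suppose that $H(V)$ has a basis $s_1,s_2$. If $x$ is in the loop algebra at $z_i$, then $\Theta(xv)$ is a nonzero constant times $\Res_{z_i}\langle s_1,xs_2\rangle\,dz$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\cL=\bigoplus g_i\cL_i$ and $H=H(V)=\cA\cap\cL$. By Serre duality, $\cA+\cL=H^\perp$. Write $\cA=\cA'\oplus H$. As $\cL/H$ is the full dual of $\cA'$, we can choose an isotropic subspace $H'$ that is dual to $H$ and orthogonal to $\cA'$. Then $\cA'\oplus H'$ is an isotropic complement of $\cL$, so
$$F=\bigl(\textstyle\bigwedge\cA'\otimes\bigwedge H'\bigr)v.$$
Here $\cA'$ acts by multiplication, and $H$ acts by contraction on the second factor. Thus $\Theta$ is the coefficient of $1\otimes\bigwedge^{\mathrm{top}}H'$, which gives (1).

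The vector $xv$ has components of degrees $0$ and $2$. Up to a constant, the second is the alternating form $\Res_{z_i}\langle f,xf'\rangle\,dz$ on $\cL$. Its $\bigwedge^2H'$ component is its restriction to $H$. This gives (2).
\end{proof}

A Lie algebra that acts on $F$ through loops preserving $\cA$ acts on $\Theta$ by a character, by uniqueness. If that Lie algebra is perfect, $\Theta$ is invariant.

\section{Formulation of the main result}
Let $\fg$ be of type $D_n^{(1)}$. The following theorem takes the place of the reduction rule for triples with $\Delta_D=1$.

\begin{theorem}\label{slack}
Let $\lambda,\mu,\nu$ be dominant integral weights of positive level with $\lambda+\mu-\nu\in Q$. Let $D=(k,u_1,u_2,u_3)$ be admissible, with $a_k=2$. Suppose that
\begin{enumerate}
\item[(i)] $\Delta_D(\lambda,\mu,\nu)=1$;
\item[(ii)] a positive multiple of $(u_1^{-1}\lambda,\,u_2^{-1}\mu,\,-u_3^{-1}\nu)$, restricted to $\fl$, has an invariant.
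\end{enumerate}
Then $L(\nu)\subseteq L(\lambda)\otimes L(\mu)$.
\end{theorem}

\subsection{Theorem \ref{slack} implies Theorem \ref{main}}
Clearly (A) implies (B), and (B) is equivalent to (C) by Theorem \ref{ressayre}. Assume (C). Each $\Delta_D(\lambda,\mu,\nu)$ is a nonnegative integer, so the minimum
\begin{equation}\label{top}
t=\min_D\ \Delta_D(\lambda,\mu,\nu)/a_k\ \in\ \tfrac12\Z_{\geq0}
\end{equation}
is attained, say at $D$. The triple $(\lambda,\mu,\nu+t\delta)$ satisfies all the inequalities, with equality for $D$. Apply both parts of Theorem \ref{ressayre} to a multiple of it. Since $\delta$ restricts to zero on the Cartan subalgebra of $\fl$, we obtain (ii).

Put $\nu_0=\nu+\lfloor t\rfloor\delta$. We claim that $L(\nu_0)$ occurs in $L(\lambda)\otimes L(\mu)$. If $t\notin\Z$, then $a_k=2$ and $\Delta_D(\lambda,\mu,\nu_0)=1$, so Theorem \ref{slack} applies. If $t\in\Z$, then $u_1^{-1}\lambda+u_2^{-1}\mu-u_3^{-1}\nu_0$ lies in $Q$ and does not involve $\alpha_k$. It therefore lies in the root lattice of $\fl$, which has type $D_n$ or $D_k\times D_{n-k}$. The claim follows from Theorems \ref{finite} and \ref{ressayre}(2).

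No $L(\nu_0+r\delta)$ with $r\geq1$ occurs, since it would violate the inequality $D$. By Lemma \ref{virasoro}, $L(\nu)$ occurs if and only if $(\lambda,\mu,\nu)$ is not exceptional. Finally, an exceptional triple satisfies (B) with $N=2$, by Lemma \ref{virasoro}(1) applied to $L(2\lambda+2\mu)\subseteq L(2\lambda)\otimes L(2\mu)$. \qed

\section{Generic filtrations and residues}
We need three properties of generic filtrations. They are proved in Section \ref{genericity}, independently of Theorem \ref{slack}.

\begin{proposition}\label{generic}
Let $\lambda_1,\lambda_2,\lambda_3$ be integral weights of $\so_{2m}$, $m\geq2$, whose sum is congruent to $\varepsilon_1$ modulo the root lattice. Suppose that a positive multiple of the triple has an invariant. Then a generic orthogonal filtered space $V$ of this type satisfies:
\begin{enumerate}
\item[(G1)] $V$ is semistable.
\item[(G2)] $\dim H(V)=1$.
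\item[(G3)] $H(W)=0$ for every isotropic subspace $W$ of degree $0$.
\end{enumerate}
\end{proposition}

Let $V_1,V_2$ be orthogonal filtered spaces satisfying (G1)--(G3), and let $s_j$ span $H(V_j)$. Let $c_1,c_2,c_3\in\frac12\Z$ have sum zero, and put $h=\prod t_i^{-c_i}$. Filter $X=V_1\otimes V_2$ by
$$X_i^r=\sum_{p+q+c_i\geq r}(V_1)_i^p\otimes(V_2)_i^q .$$
We assume that the numbers $p+q+c_i$ are integers. The sections of $E(X)=h\,E(V_1)\otimes E(V_2)$ are then rational functions.

\begin{proposition}\label{residue}
Suppose that $h$ is not constant and that $X\to\bigoplus_iX/X_i^0$ is surjective. Then the $X$-valued form $h\,s_1\otimes s_2\,dz$ has a nonzero residue at some $z_i$.
\end{proposition}
\begin{proof}
The form is regular outside the $z_i$, including at $\infty$. Suppose that its residues vanish. Then there is a rational function $\Phi$, regular outside the $z_i$, with
$$\Phi'=h\,s_1\otimes s_2 .$$

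\noindent{\bf Step 1: $\Phi$ can be taken to be a section of $E(X)$.}
For $r\neq0$, the coefficient of $t_i^{-r}$ in $\Phi$ is a multiple of the coefficient of $t_i^{-r-1}$ in $\Phi'$. So it lies in $X_i^{r+1}\subseteq X_i^r$. By surjectivity, we can subtract a constant from $\Phi$ so that its constant term at $z_i$ lies in $X_i^0$ for all three $i$.

\smallskip
\noindent{\bf Step 2: An integral identity.}
Let $Z_j\subseteq V_j$ be the smallest subspaces such that $\Phi$ takes values in $Z_1\otimes Z_2$. Then $h^{-1}\Phi$ is a section of $E(Z_1)\otimes E(Z_2)$, and $s_j$ takes values in $Z_j$. So $H(Z_j)=\C s_j$. By \eqref{RR} and (G1),
\begin{equation}\label{dual}
\dim H(Z_j^*)=1-\deg Z_j\geq1 .
\end{equation}
Let $\sigma\in H(Z_1^*)$ and $\tau\in H(Z_2^*)$. Contracting them with $h^{-1}\Phi$ gives elements of $H(Z_2)$ and $H(Z_1)$. Hence there are linear forms $b_1,b_2$ with
\begin{equation}\label{contract}
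\begin{split}
\sigma(z)\cdot\Phi(z)&=b_1(\sigma)h(z)s_2(z),\\
\Phi(z)\cdot\tau(z)&=b_2(\tau)h(z)s_1(z).
\end{split}
\end{equation}
From now on, work on a small disc that avoids the $z_i$, with fixed branches of the square roots. Put
$$A(z,w)=\sigma(z)\cdot s_1(w),\qquad B(z,w)=s_2(z)\cdot\tau(w).$$
Pairing $\Phi(z)-\Phi(w)=\int_w^z\Phi'$ with $\sigma(z)\otimes\tau(w)$ gives
\begin{equation}\label{identity}
b_1(\sigma)h(z)B(z,w)-b_2(\tau)h(w)A(z,w)=\int_w^zA(z,y)h(y)B(y,w)\,dy.
\end{equation}
If $A$ and $B$ are nonzero and vanish to orders $p$ and $q$ along the diagonal, then the integral vanishes to order exactly $p+q+1$. Indeed its leading coefficient is the product of those of $A$ and $B$ with $h\cdot p!\,q!/(p+q+1)!$.

\smallskip
\noindent{\bf Step 3: The forms $b_1$ and $b_2$ are injective.}
If $A=0$, then $\sigma(z)\cdot\Phi(w)$ is independent of $w$. If also $b_1(\sigma)=0$, it vanishes identically by \eqref{contract}, so $\sigma=0$ by the minimality of $Z_1$. In the same way, $B=0$ and $b_2(\tau)=0$ together force $\tau=0$.

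Now suppose that $\sigma\neq0$ and $b_1(\sigma)=0$. Then $A\neq0$; let $p$ be its order. Choose $\tau\neq0$, which is possible by \eqref{dual}. The left side of \eqref{identity} is zero or has order $p$. The right side is zero or has order greater than $p$. So both are zero, which gives $b_2(\tau)=0$ and $B=0$. This contradicts $\tau\neq0$. Hence $b_1$ is injective, and so is $b_2$ by symmetry.

By \eqref{dual}, it follows that $\deg Z_1=\deg Z_2=0$.

\smallskip
\noindent{\bf Step 4: The contradiction.}
By \eqref{radical} and (G1), the isotropic subspace $Z_j\cap Z_j^\perp$ has degree $0$. By (G3), $s_j$ does not take all its values there. So
$$\sigma=\langle s_1,\cdot\,\rangle|_{Z_1}\in H(Z_1^*),\qquad\tau=\langle s_2,\cdot\,\rangle|_{Z_2}\in H(Z_2^*)$$
are nonzero. By Step 3, so are the numbers $b_1=b_1(\sigma)$ and $b_2=b_2(\tau)$. For this choice $A$ and $B$ are symmetric in $z$ and $w$. They vanish on the diagonal, because $\langle s_j,s_j\rangle$ is a regular function on $\PP^1$ that vanishes at $\infty$.

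Suppose that $A\neq0$, of order $p$. By \eqref{identity}, and the same identity with $z$ and $w$ exchanged, both
$$b_1h(z)B-b_2h(w)A\qquad\text{and}\qquad b_1h(w)B-b_2h(z)A$$
vanish to order at least $p+2$. Eliminating $B$ shows that $(h(z)^2-h(w)^2)A$ does too. But this function has order $p+1$, since $h$ is not constant. Hence $A=0$, and then $B=0$ by \eqref{identity}.

As in Step 3, we may now replace $\Phi(z)$ in \eqref{contract} by its value at a fixed point. View that value as a linear map $M:V_2\to V_1$. Then $M^ts_1=b_1hs_2$ and $Ms_2=b_2hs_1$, so
$$MM^t\,s_1(z)=b_1b_2\,h(z)^2\,s_1(z).$$
Thus the constant matrix $MM^t$ has infinitely many eigenvalues, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{slack}}
Put $\lambda_1=u_1^{-1}\lambda$, $\lambda_2=u_2^{-1}\mu$ and $\lambda_3=-u_3^{-1}\nu$. The weight $\lambda_i$ has level $l_i$. A bar will denote restriction to the Cartan subalgebra of $\fl$.

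\subsection{An action of $[\fg,\fg]$ on spinors}
Since $a_k=2$, we have $\fl=\so(V_1)\oplus\so(V_2)$, where $\dim V_1=2k\geq4$ and $\dim V_2=2(n-k)\geq4$. The grading by $x_k$ realizes the derived algebra as a twisted loop algebra of $\so(V_1\oplus V_2)$ (see \cite[Chapter 8]{Kac}):
$$\fg'=[\fg,\fg]=\C K\oplus\bigoplus_{r\text{ even}}\fl\,\zeta^r\oplus\bigoplus_{r\text{ odd}}(V_1\otimes V_2)\,\zeta^r .$$
The central term of $[x\zeta^r,y\zeta^{-r}]$ is $\frac r2\cdot\frac12\operatorname{tr}(xy)K$. For a real root $\beta$ of degree $r$,
\begin{equation}\label{pairing}
\lambda_i(\beta^\vee)=(\bar\lambda_i,\bar\beta)+rl_i/2\in\Z .
\end{equation}

By (i), the element $\sum\lambda_i\in Q$ has $\alpha_k$-coefficient $1$. So in each factor of $\fl$, the sum $\sum\bar\lambda_i$ is congruent to $\varepsilon_1$ modulo the root lattice. Form $F_i$, $v_i$, $\cA$ and $\Theta$ as in Section \ref{spin}, for $V=V_1\oplus V_2$ and the weights $\bar\lambda_i$. Make the substitution
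$$\zeta=\prod_{i=1}^3(z-z_i)^{l_i/2}.$$
This is a three-point version of the winding construction of \cite{KW2}. By \eqref{pairing} with $r=1$, the exponents of $\zeta$ match those of the twisted loop algebra at each $z_i$. We choose the branches of $\zeta$ to be compatible with those used for $V_1$ and $V_2$.

The residue of $\zeta^{r'}d(\zeta^r)$ at $z_i$ is $rl_i/2$ if $r+r'=0$, and is zero otherwise. So $F_i$ becomes an integrable $\fg'$-module of level $l_i$. By \eqref{kills} and \eqref{pairing}, $v_i$ is killed by each real root vector $e_\beta$ with $\lambda_i(\beta^\vee)\geq0$. In particular it is a highest weight vector for $\fb_i$. An integrable highest weight module is irreducible \cite[Chapter 10]{Kac}. So $v_1,v_2,v_3$ generate $L(\lambda)$, $L(\mu)$ and the restricted dual $L(\nu)^\vee$. We extend the actions to $\fg$ by giving $v_i$ the weight $\lambda_i$.

Since $\sum l_i=0$, the function $\zeta$ has no zero or pole outside the $z_i$. Therefore $\fg'$ preserves $\cA$. As $\fg'$ is perfect, $\Theta$ restricts to a $\fg'$-invariant form on
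$$T=L(\lambda)\otimes L(\mu)\otimes L(\nu)^\vee .$$
Let $T_0$ be the zero eigenspace of $x_k$ in $T$. The composite of $\Theta$ with the projection $T\to T_0$ is invariant under $\fg=\fg'\oplus\C x_k$. So it is enough to show that $\Theta|_{T_0}\neq0$.

\subsection{Nonvanishing on $T_0$}
Choose $(g_1,g_2,g_3)\in G_0^3$ generic, and filter $V_1$ and $V_2$ accordingly. By (ii) and Proposition \ref{generic}, both satisfy (G1)--(G3). Thus $H(V)$ has a basis $s_1,s_2$ with $s_j\in H(V_j)$.

Take $c_i=l_i/2$, so that $h=\zeta^{-1}$ is not constant. Identify $X=V_1\otimes V_2$ with $\fg_1$. By \eqref{pairing}, $X_i^0$ is the $g_i$-translate of the sum of the root spaces with $\lambda_i(\beta^\vee)\geq0$. It contains $g_i(\fg_1\cap\fb_i)$, so $X\to\bigoplus X/X_i^0$ is surjective by Lemma \ref{transverse}.

Proposition \ref{residue} now gives an index $i$ and an element $x=y\zeta^{-1}\in\fg_{-1}$, with $y\in V_1\otimes V_2$, such that
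$$\Res_{z_i}\langle s_1,xs_2\rangle\,dz\neq0.$$
Apply $x$ to the $i$th factor of $g_1v_1\otimes g_2v_2\otimes g_3v_3$. By Lemma \ref{theta}(2), $\Theta$ is nonzero on the resulting vector. Its $x_k$-eigenvalue is $\Delta_D(\lambda,\mu,\nu)-1=0$, so it lies in $T_0$. \qed

\begin{example}
In $D_4^{(1)}$, take $\lambda=\mu=\Lambda_0+\Lambda_1+\Lambda_3+\Lambda_4$ and $\nu=\lambda+\mu-(\alpha_0+\dots+\alpha_4)$. For $D=(2,1,1,1)$ we have $\Delta_D=1$ and $\fl=\mathfrak{sl}_2^{\oplus4}$. On each factor the three weights give $\C^2\otimes\C^2\otimes\C^2$. This has no invariant, but the doubled weights have one. The boundary of the cone is reached at $\nu+\delta/2$, and Theorem \ref{slack} produces the component $L(\nu)$.
\end{example}

\section{Saturation factors}
We prove Corollary \ref{factors}. Let $(\lambda,\mu,\nu)$ satisfy (B), with $\lambda+\mu-\nu\in Q$ and positive levels. If $d\geq2$, then $(d\lambda,d\mu,d\nu)$ is not exceptional, because $\delta\notin dQ$. So type $D_n^{(1)}$ follows from Theorem \ref{main}.

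In types $B_n^{(1)}$ and $C_n^{(1)}$ all $a_k$ are again at most $2$. Choose $t$ and $D$ as in \eqref{top}. As before, a multiple of the restriction of $(u_1^{-1}\lambda,u_2^{-1}\mu,-u_3^{-1}\nu)$ to $\fl$ has an invariant. The sum of these three weights has integer entries in the standard coordinates. On each factor of $\fl$, the doubled triple has an invariant:
\begin{itemize}
\item In type $C$ this is \cite[Theorem 1.1]{Sam}, which needs no lattice condition.
\item In type $B$ the sum is in the root lattice, and $2$ is a saturation factor for odd spin groups \cite[Corollary 1.3]{HS}.
\item In type $D$ twice the sum is in the root lattice, and Theorem \ref{finite} applies.
\end{itemize}
By Theorem \ref{ressayre}(2), $L(2\nu+2t\delta)$ occurs in $L(2\lambda)\otimes L(2\mu)$. By Lemma \ref{virasoro}(1), so does $L(2\nu)$, unless $2\nu+\delta=2\lambda+2\mu$. That is impossible, since $\delta\notin2Q$.

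Finally, $1$ is not a saturation factor in any of these types. The triple $(\Lambda_0,\Lambda_0,2\Lambda_0-\delta)$ satisfies (B) by Lemma \ref{virasoro}(1). It fails (A) by the depth one argument at the end of the proof of that lemma. \qed

\section{Genericity}\label{genericity}
We prove Proposition \ref{generic}. The following statement, proved in the appendix, turns invariants into vanishing theorems.

\begin{proposition}\label{vanishing}
\begin{enumerate}
\item If a triple of weights of $\so(V)$ has an invariant, then $H(V)=0$ for a generic orthogonal filtered space of that type.
\item Let $W$ be a filtered space of degree $0$ whose type has an invariant for $\mathfrak{sl}(W)$. Then $H(W)=0$ for generic filtrations of the same type.
\end{enumerate}
\end{proposition}

\subsection{Proof of (G1)}
Apply Proposition \ref{vanishing}(1) to a multiple $(N\lambda_1,N\lambda_2,N\lambda_3)$ that has an invariant. For generic $g_i$, every subspace $Z$ has $H(Z)=0$ for the rescaled filtrations. Then \eqref{RR} gives $N\deg Z\leq0$.

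\subsection{Proof of (G2)}
If $H(V)=0$, Lemma \ref{theta}(1) shows that $\Theta$ gives an invariant for $(\lambda_1,\lambda_2,\lambda_3)$. This is impossible, since the sum of the weights is not in the root lattice. So it remains to prove that $\dim H(V)\leq1$ generically.

Take $V$ semistable, and let $W$ be maximal among its isotropic subspaces of degree $0$. Then every nonzero isotropic subspace of $V'=W^\perp/W$ has degree $\leq-1$. The orthogonal filtered space $W\oplus V'\oplus W^*$ is semistable. It has the same type as $V$, being its limit under a one-parameter subgroup. Also $V'\neq0$, since otherwise $\deg W=0$ would put $\sum\lambda_i$ in the root lattice.

Choose a maximal torus for which the first filtration of $V'$ is given by a weight $\lambda'$. Choose a weight $\varepsilon$ of $V'$ with $(\lambda',\varepsilon)$ maximal, and replace $\lambda'$ by $\lambda'+\varepsilon$. The filtrations of $\lambda'$ and $\varepsilon$ are coarsenings of one complete flag, so their contributions to degrees add. The degree of a subspace therefore increases by at most $1$, and $V'$ remains semistable.

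We obtain a semistable space of type $(\lambda_1+\varepsilon',\lambda_2,\lambda_3)$ for some weight $\varepsilon'$ of $V$. The sum of this triple is in the root lattice, so it has an invariant by Theorem \ref{finite}. By Proposition \ref{vanishing}(1), $H$ vanishes for this type and generic $g_i$. The lattices $\cL_1$ attached to $\lambda_1$ and to $\lambda_1+\varepsilon'$ meet in codimension one in each. So for the same $g_i$ and the original type, $\dim H(V)\leq1$.

\subsection{Proof of (G3)}
We use P.~Belkale's method \cite{Bel} of deducing that induced flags are generic from the irreducibility of an incidence variety.

Fix a component of a Grassmannian of isotropic subspaces, and a relative position with respect to each of the three filtrations, such that the subspaces in these positions have degree $0$. There are finitely many such choices. Let $\mathcal I$ be the variety of tuples $(g_1,g_2,g_3,W)$ with $W$ in the chosen positions. Parabolic subgroups are connected, so $\mathcal I$ is a homogeneous fibration over the Grassmannian with irreducible fibers. Hence it is irreducible. The stabilizer of $W$ surjects onto $\operatorname{GL}(W)$, so the induced filtrations on $W$ run through all triples of a fixed type.

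We may assume that $\mathcal I$ dominates $\Spin(V)^3$. Then some $W$ is a degree $0$ subspace of a semistable space, and so is semistable. By Theorem \ref{finite} its type has an invariant. By Proposition \ref{vanishing}(2), the open set $\mathcal I^\circ\subseteq\mathcal I$ where $H(W)=0$ is nonempty. Its complement has smaller dimension, so $\mathcal I^\circ$ is dense in the fiber over a generic $(g_1,g_2,g_3)$.

Fix such a point with $V$ semistable. Let $Z,Z'\subseteq V$ have degree $0$ and $H(Z)=H(Z')=0$. Then $Z+Z'$ has degree $0$ by \eqref{supermod}. The space $H((Z+Z')^*)$ injects into $H(Z^*)\oplus H(Z'^*)$, which is zero by \eqref{RR}. Hence $H(Z+Z')=0$. So there is a largest subspace $V^\circ$ of degree $0$ with $H(V^\circ)=0$.

The condition $W\subseteq V^\circ$ is closed, and it holds on a dense subset of the fiber. So it holds on the whole fiber, and $H(W)=0$ for every $W$ there. \qed

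\appendix
\section{Quiver varieties}
We prove Proposition \ref{vanishing}. In case (1) put $\fm=\so(V)$. In case (2) put $V=W\oplus W^*$ and $\fm=\mathfrak{sl}(W)$. In both cases $\fm$ is simply laced, and $\beta=\sum\lambda_i$ is in its root lattice. In this appendix $\alpha_j$ denotes a simple root of $\fm$ and $f_j$ the corresponding lowering operator.

After conjugating by the Weyl group of $\fm$, we may assume that $\lambda=\lambda_1$, $\mu=\lambda_2$ and $\nu=-\lambda_3$ are dominant for $\fm$. The hypothesis says that $L_{\fm}(\nu)\subseteq L_{\fm}(\lambda)\otimes L_{\fm}(\mu)$. The $\fm$-module generated by $v_i$ is spanned by the translates of $v_i$. So by Lemma \ref{theta}(1), it suffices to find a word $(j_1,\dots,j_d)$ with
\begin{equation}\label{word}
\Theta(v_1\otimes f_{j_d}\cdots f_{j_1}v_2\otimes v_3)\neq0.
\end{equation}
If $\beta=0$, the untranslated filtrations give a trivial bundle and the empty word works. Assume that $\beta\neq0$, and consider words with $\sum_p\alpha_{j_p}=\beta$.

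\subsection{A contour integral}
The operator $f_j$ is the zero mode of a product of two fermion fields, which is the vertex operator of charge $-\alpha_j$ under the boson--fermion correspondence \cite{Fr}. The correlation function of these operators is the usual product of differences; in each hyperbolic plane of $V$ this is Cauchy's determinant formula. Move $z_2,z_1,z_3$ to $0,1,\infty$. Up to a nonzero constant, the left side of \eqref{word} becomes
\begin{equation}\label{contour}
\oint\prod_{p<q}(w_q-w_p)^{(\alpha_{j_p},\alpha_{j_q})}\prod_{p}w_p^{-(\mu,\alpha_{j_p})}(1-w_p)^{-(\lambda,\alpha_{j_p})}\,\frac{dw_p}{2\pi\sqrt{-1}},
\end{equation}
taken over circles $|w_1|<\dots<|w_d|<1$.

\subsection{The integral as a Segre number}
Let $\mathfrak M(\gamma)$ be Nakajima's quiver variety for $\fm$, with dimension vector $\gamma$ and framing $\mu$. Let $\mathfrak L(\gamma)\subseteq\mathfrak M(\gamma)$ be its projective Lagrangian subvariety, and let $\cM_j$ be the tautological bundles. We use three known facts.
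\begin{enumerate}
\item[(a)] $\bigoplus_\gamma H_{\mathrm{top}}(\mathfrak L(\gamma))\cong L_{\fm}(\mu)$, where $f_j$ acts, up to sign, by the Hecke correspondence \cite{Nak}.
\item[(b)] $\mathfrak L(\gamma)$ parametrizes the submodules of dimension vector $\gamma$ of a fixed finite dimensional injective module $I=\bigoplus I_j$ over the preprojective algebra, and $\cM_j\subseteq I_j$ is the universal subspace \cite{Lus,ST}.
\item[(c)] The irreducible components of the $\mathfrak L(\gamma)$ form the crystal of $L_{\fm}(\mu)$. The number of times the $j$th raising operator can be applied to a component is the multiplicity of the $j$th simple module in the top of its generic submodule \cite{Sai}.
\end{enumerate}

On $\mathfrak M(\gamma)$ there is the tautological complex
$$\cM_j\hookrightarrow\mathcal O^{\oplus(\mu,\alpha_j)}\oplus\bigoplus_{j'\sim j}\cM_{j'}\longrightarrow\cM_j ,$$
where $j'\sim j$ means that the nodes are adjacent. In the projective bundle of lines in the cokernel of the first map, the Hecke correspondence is the zero scheme of $\mathcal O(-1)\to\cM_j$. It is smooth of the expected dimension \cite{Nak}. Along it, $\cM_j$ acquires the additional Chern root $w=c_1(\mathcal O(-1))$. By the projective bundle formula, the pushforward of a polynomial $R(w)$ to $\mathfrak M(\gamma)$ is
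$$\pm\Res_{w=\infty}\ R(w)\,w^{-(\mu,\alpha_j)}\prod_{j'}\prod_{y}(w-y)^{(\alpha_j,\alpha_{j'})}\,dw,$$
where $j'$ runs over all nodes and $y$ over the Chern roots of $\cM_{j'}$. Residue formulas of this kind are standard; see for example \cite{Neg}.

Iterating this formula shows that \eqref{contour} is, up to sign, the integral of the total Segre class of
$$\cN=\bigoplus_j\cM_j^{\oplus(\lambda,\alpha_j)}$$
over the cycle $f_{j_d}\cdots f_{j_1}[\mathfrak L(0)]$. By (a), these cycles span $H_{\mathrm{top}}(\mathfrak L(\beta))$. So it suffices to find a component $Y$ of $\mathfrak L(\beta)$ on which the top Segre number of $\cN$ is nonzero.

By the tensor product rule for crystals and (c), the inclusion $L_{\fm}(\nu)\subseteq L_{\fm}(\lambda)\otimes L_{\fm}(\mu)$ gives a component $Y$ whose generic module is generated by $(\lambda,\alpha_j)$ elements at each node $j$. By (b), $\cN|_Y$ is a subbundle of a trivial bundle, so there is a morphism
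$$\PP(\cN|_Y)\longrightarrow\PP\Bigl(\bigoplus_jI_j^{\oplus(\lambda,\alpha_j)}\Bigr).$$
It is injective on the nonempty open set of generating tuples, since a submodule is determined by its generators. Hence the top self-intersection of $\mathcal O(1)$ on $\PP(\cN|_Y)$ is positive. Up to sign, this is the required Segre number. \qed

\end{document}
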